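# Spectra and tilings of convex bodies beyond the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgensen and Pedersen proved for d ≤ 3 that the spectra of the unit cube in ℝ^d are its tiling sets. This is now known for all d. We extend the theorem, up to a linear map, to every tiling zonotope, every convex tile of dimension at most 5, every lattice Voronoi cell of dimension at most 7, generic Voronoi cells of any dimension, and all products of these. We characterize their spectra, and list them explicitly when there are at most three factors. We also settle the product problem for spectral sets when one factor is such a body.

## 1. Introduction

Write e_λ(x) = exp(2πi λ·x). A countable set Λ is a *spectrum* of Ω ⊂ ℝ^d if (e_λ)_{λ∈Λ} is an orthogonal basis of L²(Ω). It is a *tiling set* of Ω if the translates Ω+λ partition ℝ^d up to null sets.

### Previous results

- **The cube.** Jorgensen and Pedersen [JP] proved that spectra and tiling sets of the cube coincide for d ≤ 3, and for periodic sets in every dimension. The general case is due to Lagarias–Reeds–Wang [LRW] and Iosevich–Pedersen [IP]. See also [Ko].
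- **Existence of spectra.** Lev and Matolcsi [LM] proved that a convex body has a spectrum if and only if it tiles. Their theorem does not describe the spectra. Without convexity the equivalence fails already in the plane [Zh].
- **Description of spectra.** Greenfeld and Lev [GL2] proved that the spectrum is unique up to translation for centrally symmetric hexagons (following [IKT]) and for three-dimensional convex tiles that are not prisms. I know of no description of all spectra of a convex tile other than a parallelepiped in dimension 4 or more.
- **Products.** Suppose A×B is spectral, with B bounded. If A is an interval or a convex polygon, then both factors are spectral [GL1, GL3]. For a general convex body A, Kolountzakis, Lev and Matolcsi [KLM] proved that A is spectral. Their theorem gives no conclusion about B. Certain non-convex factors are treated in [KLLL].

### New results

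By the Venkov–McMullen theorem [Mc], a convex body P that tiles is a centrally symmetric polytope with centrally symmetric facets. We always take P = −P. The facet with centre a/2 is denoted F_a, and a is a *facet vector*. Thus −F_a = F_a − a. The facet vectors generate a lattice L(P), which is a tiling set of P. The dual lattice L(P)* is a spectrum [Fu].

Call P **basic** if it is linearly equivalent to one of the following.

**(a)** A zonotope (a sum of segments) of any dimension that tiles and is not a direct sum of two lower-dimensional zonotopes.

**(b)** The Voronoi cell of a lattice of any rank whose two-dimensional Delaunay faces are all triangles. Generic lattices and irreducible root lattices have this property.

**(c)** The Voronoi cell of a lattice of rank at most 7 that is not an orthogonal sum of two nonzero lattices.

Every tiling zonotope, and every lattice Voronoi cell of dimension at most 7, is linearly equivalent to a product of basic polytopes. The same holds for every convex tile of dimension at most 5, since these are linear images of Voronoi cells. That is a theorem of Delone for d ≤ 4 and of Garber [Ga] for d = 5.

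A *transversal* of a lattice M ⊂ ℝ^d is a set containing exactly one point of each coset of M. Given lattices M_i ⊂ ℝ^{d_i}, call a countable set Λ ⊂ ℝ^{d_1}×…×ℝ^{d_k} **exact for (M_1,…,M_k)** if every box D_1×…×D_k, with each D_i a transversal of M_i, contains exactly one point of Λ.

**Theorem 1.** Let Ω = P_1×…×P_k with each P_i basic, and let L_i = L(P_i).

1. Λ is a tiling set of Ω if and only if it is exact for (L_1,…,L_k).
2. Λ is a spectrum of Ω if and only if it is exact for (L_1*,…,L_k*).

Consequently, if T = T_1⊕…⊕T_k is linear and T_iL_i = L_i*, then

> **Λ is a tiling set of Ω if and only if TΛ is a spectrum of Ω.**

For a product of unit intervals we may take T to be the identity, and we recover the cube theorem. For k = 1 we get uniqueness of the spectrum up to translation, extending [GL2] to basic polytopes of every dimension. Moreover, each spectrum of Ω is a tiling set of TΩ, and each tiling set of Ω is a spectrum of T^⊤Ω. So all these sets satisfy the dual spectral set conjecture of [JP].

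**Theorem 2.** Let Ω be as in Theorem 1, and let B ⊂ ℝ^m have finite positive measure. Then Ω×B is spectral if and only if B is spectral.

Together with [KLM], this gives the following. If A is any full-dimensional zonotope, or any convex body of dimension at most 5, and B is bounded, then A×B is spectral if and only if both A and B are spectral.

**Theorem 3.** For k ≤ 3, the exact sets for (M_1,…,M_k) are, up to translation and permutation of the factors, precisely the following.

- **Layered sets:** ⋃_{u∈M_1} {u}×Λ_u, where each Λ_u is exact for (M_2,…,M_k). For k = 1 this means M_1.
- **Column shifts (k = 3):** start from M_1×M_2×M_3, choose pairwise disjoint columns (cosets of a single M_i), and translate each by a vector in its own factor ℝ^{d_i}.

In particular, this lists all spectra of all four-dimensional convex bodies other than parallelepipeds.

The list for the three-dimensional cube in [JP, Theorem 3.3] contains only layered sets and is incomplete. For example, shift the columns ℤ×{0}×{1}, {1}×ℤ×{0} and {0}×{1}×ℤ of ℤ³ along themselves by 1/2. For cube tilings of ℝ³ see [ŁP].

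I do not prove Theorem 1 for every convex tile. Indecomposable factors outside (a) and (b) remain open in general from dimension 6, or from dimension 8 for Voronoi cells.

The proof treats spectra and tilings as instances of one operator-valued object. It is related to the weak tilings of [LM] and to the local translation groups of [Fu, JP]. We show that this object is periodic by descending from a facet to smaller and smaller faces.

## 2. Projection tilings

Let P ⊂ ℝ^d be a convex tile and let L = L(P).

**Definition.** A *projection tiling* by P assigns to each bounded Borel set X ⊂ ℝ^d a positive bounded operator p(X) on a Hilbert space H, subject to two conditions.

- The map p is weakly countably additive and vanishes on Lebesgue null sets.
- For every t, its restriction to subsets of P+t is a projection-valued measure with p(P+t) = I.

We call P *rigid* if every projection tiling satisfies p(X+v) = p(X) for all X and all v ∈ L. Rigidity is invariant under invertible linear maps.

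**Theorem 4.** Every basic polytope is rigid.

This is proved in Sections 3 and 4. We first deduce Theorems 1 and 2.

For a countable family Λ of points (λ_1,λ_2) ∈ ℝ^d×ℝ^m and a set D ⊂ ℝ^d, let Λ_D be the family (λ_2 : λ ∈ Λ, λ_1 ∈ D), counted with multiplicity. We allow m = 0. In that case B is a point, and a family is a spectrum or a tiling set of B exactly when it has one member.

**Proposition 5.** Let P be rigid and let B ⊂ ℝ^m have finite positive measure.

1. Λ is a tiling set of P×B if and only if Λ_D is a tiling set of B for every transversal D of L.
2. Λ is a spectrum of P×B if and only if Λ_D is a spectrum of B for every transversal D of L*.

*Proof of 1.* If Γ is a tiling set of P, let p(X) be multiplication by Σ_{γ∈Γ} 1_{X+γ} on L²(ℝ^d). This is a projection tiling. By rigidity Γ+L = Γ. A single coset of L already tiles, so Γ is a single coset.

Suppose Λ is a tiling set of P×B. For almost every y, the family (λ_1 : y ∈ B+λ_2) is a tiling set of P, so exactly one of its members lies in D. Hence Λ_D is a tiling set of B.

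Conversely, put n_u(y) = #{λ : λ_1 = u, y ∈ B+λ_2}. The hypothesis says that Σ_{u∈D} n_u = 1 a.e. for every D. Changing one element of D gives n_{u+v} = n_u a.e. for v ∈ L. Therefore, almost everywhere,

$$\sum_u 1_P(x-u)\,n_u(y)=\sum_{u\in D}n_u(y)\sum_{v\in L}1_P(x-u-v)=1 .$$

*Proof of 2.* Let H_u ⊂ L²(B) be the closed span of the e_{λ_2} with λ_1 = u.

Suppose Λ is a spectrum of P×B. It is then a spectrum of every (P+t)×B. So the expansion of f ∈ L²(P×B) converges to a function f̃ on ℝ^d×B, and restricting f̃ gives a unitary map from L²(P×B) onto each L²((P+t)×B). Hence

$$\langle p(X)f,f\rangle=\int_{X\times B}|\tilde f|^2$$

defines a projection tiling. Apply rigidity to ⟨p(X)e_λ, e_{λ'}⟩ with X a small ball. We get

$$\big(e^{2\pi i\,v\cdot(\lambda_1-\lambda_1')}-1\big)\int_B e_{\lambda_2-\lambda_2'}=0\qquad(v\in L).$$

Thus H_u ⊥ H_{u'} whenever u−u' ∉ L*.

Let η ∈ L* and h ∈ H_{u+η}. Let h_0 be h minus its projection onto H_u. Then h_0 is orthogonal to H_u and to every H_{u'} with u' ∉ u+L*. For the remaining u' we have e_u ⊥ e_{u'} in L²(P). So e_u⊗h_0 is orthogonal to every e_λ, and h_0 = 0. It follows that H_u depends only on u+L*.

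If h is orthogonal to every H_u, then 1⊗h is orthogonal to every e_λ, so h = 0. Hence L²(B) = ⊕_{u∈D} H_u. The exponentials spanning a given H_u are mutually orthogonal because the e_λ are. So Λ_D is a spectrum.

Conversely, suppose every Λ_D is a spectrum. Then L²(B) = ⊕_{u∈D} H_u for every D. Changing one element of D gives H_{u+η} = H_u for η ∈ L*. Since u+L* is a spectrum of P,

$$L^2(P\times B)=\bigoplus_{u\in D}\ \bigoplus_{\eta\in L^*} e_{u+\eta}\otimes H_{u+\eta}.$$

So Λ is a spectrum. ∎

*Proof of Theorems 1 and 2.* Apply Proposition 5 to P_1,…,P_k in turn. With B a point this gives Theorem 1. For general B it extracts a spectrum of B from any spectrum of Ω×B. The converse in Theorem 2 holds because a product of spectra is a spectrum. ∎

## 3. Descent along faces

Fix a projection tiling p by an arbitrary convex tile P. For a polytope C, let lin C be the linear space parallel to its affine hull, and let C° be its relative interior. Let σ denote volume on C in its own dimension, with unit mass if C is a point.

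### Preliminaries

The norm ‖p(X)‖ is at most the number of translates of P needed to cover X. Also,

$$X-Y\subset \operatorname{int}(2P)\quad\Longrightarrow\quad p(X)p(Y)=p(X\cap Y).\tag{1}$$

Indeed, any x ∈ X and y ∈ Y lie in the interior of P+(x+y)/2. If X and Y are compact, cut them into finitely many pieces so small that each piece of X and each piece of Y lie in a common translate of P, and add up. In general, exhaust X and Y up to null sets by increasing compact sets and take strong limits.

For ψ ∈ H put μ_ψ(X) = ⟨p(X)ψ,ψ⟩. Let 𝒢 be the set of functions

$$g(y)=\int\varphi(x-y)\,d\mu_\psi(x),\qquad \psi\in H,\quad 0\le\varphi\in C_c(\mathbb R^d).$$

These functions are nonnegative, bounded and continuous, and 𝒢 is translation invariant. By Fubini's theorem,

$$\int\varphi(z)\,\mu_\psi(S+z)\,dz=\int_S g .\tag{2}$$

Call a polytope C **v-periodic** if ∫_C g(y+v) dσ(y) = ∫_C g(y) dσ(y) for all g ∈ 𝒢. Such v form a group, which does not change when C is translated. A point is v-periodic if and only if p(X+v) = p(X) for all X, and then every polytope is v-periodic.

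If C is v-periodic and Q ⊂ (lin C)^⊥ is a bounded Borel set, then

$$p(C+Q+z+v)=p(C+Q+z)\quad\text{for all }z.\tag{3}$$

To see this, integrate over Q and use (2). The function z ↦ μ_ψ(S+z) is continuous, because μ_ψ has a locally integrable density.

Conversely, suppose (3) holds for Q = εQ_0 and all small ε, where Q_0 is a fixed bounded neighbourhood of 0 in (lin C)^⊥. Using (2), dividing by the volume of Q and letting ε → 0, we see that C is v-periodic.

**Lemma 6.** Let C be a face of codimension j ≥ 1, and let Q be a unit cube in (lin C)^⊥. Let Y_ε be Borel subsets of a fixed ball with |Y_ε| = ε^j(σ(C)+o(1)). Suppose that for every compact K ⊂ C° and all small ε, the set X_ε = K+εQ lies in Y_ε and

$$p(Y_\varepsilon+z+v)\,p(X_\varepsilon+z)=p(X_\varepsilon+z)\quad\text{for all }z.$$

Then ∫_C g dσ ≤ ∫_C g(·+v) dσ for all g ∈ 𝒢.

*Proof.* Put R_ε = Y_ε∖X_ε and

q = p(X_ε+z), q' = p(X_ε+z+v), q'' = p(R_ε+z+v).

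Since K−K ⊂ int(2P), both q and q' are projections for small ε, by (1). Taking adjoints in the hypothesis gives q = q(q'+q''). Hence ‖qψ‖ ≤ ‖q'ψ‖+‖q''ψ‖. If N is a uniform bound for ‖q''‖, this yields

$$\mu_\psi(X_\varepsilon+z)^{1/2}\le\mu_\psi(X_\varepsilon+z+v)^{1/2}+\big(N\mu_\psi(R_\varepsilon+z+v)\big)^{1/2}.$$

Take norms in L²(φ(z)dz) and use (2):

$$\Big(\int_{X_\varepsilon}g\Big)^{1/2}\le\Big(\int_{X_\varepsilon}g(\cdot+v)\Big)^{1/2}+\big(N\|g\|_\infty|R_\varepsilon|\big)^{1/2}.$$

Divide by ε^{j/2} and let ε → 0, noting that ε^{−j}|R_ε| → σ(C∖K). Then let K exhaust C°. ∎

The next two proofs check the hypothesis of Lemma 6 at z = 0. They apply to every translate of p, with the same range of ε.

**Lemma 7.** The facet F_a is a-periodic.

*Proof.* Let n be the outer unit normal of F_a and let h = n·a/2. For compact K ⊂ F_a° put X_ε = K−[0,ε]n. Split P−εn into the part S where n·y > −h and the part S' where n·y ≤ −h.

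For small ε, the points of X_ε+εn satisfy strictly all facet inequalities of P except possibly that of F_a. Also n·(x−y) < 2h for x ∈ X_ε and y ∈ S. Hence X_ε−S ⊂ int(2P).

Since X_ε∩S is null, (1) gives p(S)p(X_ε) = 0. As p(P−εn) = I, we get p(S')p(X_ε) = p(X_ε).

The set Y_ε = S'+a contains X_ε and has volume ε(σ(F_a)+o(1)). Lemma 6 with v = −a gives ∫_{F_a} g dσ ≤ ∫_{−F_a} g dσ. Replacing a by −a gives equality. ∎

We will use the following observation.

**(O)** If a proper face C meets both F_b and −F_b, then b ∈ lin C.

Indeed, take x ∈ C∩F_b and y ∈ C∩(−F_b). Then x−b and y+b lie in P. So the outer normal n of any facet containing C satisfies both n·b ≥ 0 and n·b ≤ 0.

Call a facet C' of a proper face C **continuable** if C' = C∩F_b for some facet vector b ∈ lin C. Call a proper face **terminal** if it is a vertex or all its facets are continuable.

**Lemma 8.** If a proper face C is v-periodic, then so is every non-continuable facet C' of C.

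*Proof.* First, C'°−C ⊂ int(2P). Otherwise there are x ∈ C'°, y ∈ C and a facet vector b with x ∈ F_b and y ∈ −F_b. Then C∩F_b = C', and (O) makes C' continuable.

Let W = lin C, and let n ∈ W be the inner unit normal of C at C'. Let δ be the affine function with gradient n that vanishes on C'. Let Q_0 be a unit cube in W^⊥. For compact K ⊂ C'° put

C_ε = C+εQ_0, X_ε = K+[0,ε]n+εQ_0, Y_ε = C_ε∩{δ ≤ ε}.

Let δ_0 be the least value of δ at a vertex of C outside C', and let N = diam(C)/δ_0. Let T_ε be the set of t ∈ W with n·t = ε and |t| ≤ Nε.

Write q = p(X_ε). For small ε, (1) gives p(C_ε)q = q and p(C_ε+t)q = 0 for t ∈ T_ε. By (3),

$$p(C_\varepsilon+v)q=q,\qquad p(C_\varepsilon+t+v)q=0\quad(t\in T_\varepsilon).\tag{4}$$

Let y ∈ C° have δ(y) > ε. Writing y as a convex combination of vertices, we find x ∈ C' with |y−x| ≤ Nδ(y). Then t = (ε/δ(y))(y−x) lies in T_ε, and y−t ∈ C°. So the relatively open sets C°+t cover C°∩{δ > ε}, and countably many of them suffice.

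By (4) and positivity, p((C_ε∖Y_ε)+v)q = 0. Hence p(Y_ε+v)q = q, and Lemma 6 applies to C'. It applies equally with −v in place of v, which gives equality. ∎

Passing repeatedly to a non-continuable facet gives the following.

**Corollary 9.** Every proper face C contains a terminal face that is v-periodic whenever C is. In particular, by Lemma 7, P is rigid if all its terminal faces are vertices.

*Proof of Theorem 4 in case (a).* Let P = Σ[−x_i,x_i]. Suppose E is a terminal face with W = lin E ≠ 0. Then E is a translate of the sum of the segments with x_i ∈ W.

Each facet of E has the form E∩F_b with b ∈ W. Its translate by −b lies in P and in the affine hull of E, hence in E∩(−F_b). So E and P have the same width in the direction of the normal n_b of F_b. This forces n_b·x_i = 0 for all x_i ∉ W.

Since E is bounded, the common kernel of these n_b meets W only in 0. That kernel contains all x_i ∉ W. So P is a nontrivial direct sum, a contradiction. Thus all terminal faces are vertices. ∎

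## 4. Voronoi cells

Let P be the Voronoi cell of a lattice L. It is defined by the inequalities 2y·b ≤ |b|² over the facet vectors b. We use three classical facts [Vo].

**(V1)** A nonzero a ∈ L is a facet vector if and only if κ_a(x) := x·(x−a) is positive for all x ∈ L∖{0,a}.

**(V2)** Suppose F_a∩F_r is a ridge, that is, a face of codimension 2. Its dual Delaunay face is a rectangle if a·r = 0. Otherwise it is the triangle with vertices 0, a, r, and a−r is a facet vector.

**(V3)** In rank at most 4, the vertices of a full-dimensional Delaunay cell with a vertex at 0 generate the lattice.

For (V3), a small generic perturbation of the quadratic form subdivides the cell into Delaunay simplices. In rank at most 4 these are unimodular (see [SSV]).

### Periodic subspaces

Call a subspace W **admissible** if every facet F_b that meets W has b ∈ W. Intersections of admissible subspaces are admissible.

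If W is admissible, the inequalities with b ∉ W are strict on P∩W, and hence redundant within W. The other inequalities are invariant under translation by W^⊥. So for bounded Q ⊂ W^⊥ and small ε,

$$P\cap(W+\varepsilon Q)=(P\cap W)+\varepsilon Q.\tag{5}$$

**Lemma 10.** Let E be a terminal face and W = lin E. Then W is admissible, and E = c+(P∩W) for some c ∈ W^⊥. If L is not an orthogonal sum and W ≠ 0, then W has codimension at least 5.

*Proof.* The facets of E are cut out by facet vectors in W. So E = c+E_0, where c ∈ W^⊥ and E_0 ⊂ W is defined by the inequalities with b ∈ W. Since E_0 = −E_0, both E_0+c and E_0−c lie in P. Hence E_0 = P∩W.

Suppose x ∈ E_0∩F_b. As x±c ∈ P, we have b·c = 0. Then c+x ∈ E∩F_b and c−x ∈ E∩(−F_b), so b ∈ W by (O). Thus W is admissible.

The lattice A = L∩W spans W, so the projection M of L onto W^⊥ is a lattice. Each m ∈ M lifts to some m+α ∈ L with α in the Voronoi cell of A. That cell lies in E_0, so c+α ∈ P. Therefore

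$$|c-m|^2\ \ge\ |c|^2+|\alpha|^2 .$$

So the sphere in W^⊥ with centre c through 0 has no point of M inside it, and the points of M on it belong to L. They include the facet vectors of the facets containing E, which span W^⊥. Thus they are the vertices of a full-dimensional Delaunay cell of M.

If dim W^⊥ ≤ 4, then (V3) gives M ⊂ L, and L is the orthogonal sum of A and M. ∎

Call an admissible subspace W *v-periodic* if P∩W is v-periodic.

**Lemma 11.** If W and W' are admissible and v-periodic, then so is V = W∩W'.

*Proof.* Let Q and Q' be the unit balls of W^⊥ and W'^⊥. Put S = P∩(W+εQ) and S' = P∩(W'+εQ'). By (3) and (5), p(S+z) and p(S'+z) are v-periodic in z. So is their product, which is p((S∩S')+z).

The set Q'' = V^⊥∩(W+Q)∩(W'+Q') is a bounded neighbourhood of 0 in V^⊥. By (5), S∩S' = (P∩V)+εQ'' for small ε. Now apply the converse of (3). ∎

By Lemma 7, Corollary 9 and Lemmas 10 and 11, every facet vector a has a smallest a-periodic admissible subspace W_a. It satisfies W_a ⊥ a and W_{−a} = W_a. **To prove rigidity it suffices to show that every W_a is zero.**

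**Lemma 12.** Let F_a∩F_r be a ridge with a·r ≠ 0. Then W_a, W_r and W_{a−r} are orthogonal to both a and r. If all terminal faces have dimension at most 2, then also W_a ⊂ W_r+W_{a−r}.

*Proof.* A ridge lies in only two facets. As a·r ≠ 0, this ridge is non-continuable in both F_a and F_r. By Lemmas 7 and 8 it is periodic under a and r, and hence under a−r. By Corollary 9 the same holds for a terminal face E in it. Then lin E contains all three subspaces and is orthogonal to a and r.

Now suppose dim E ≤ 2, and put V = W_r+W_{a−r}. If V = lin E, we are done. Otherwise dim V ≤ 1, so each summand is V or 0. If a summand is 0, its vector is a period of p itself. In all cases V is admissible and periodic under both r and a−r. Hence V is a-periodic and contains W_a. ∎

*Proof of Theorem 4 in case (b).* By (V2) and Lemma 12, W_a is orthogonal to a and to every r for which F_a∩F_r is a ridge. These vectors span ℝ^d because F_a is bounded. So W_a = 0. ∎

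### Two lemmas on facet vectors

A **chord** of a facet vector a is a vector x such that both x and a−x are facet vectors. By (V1), the triangle 0, a, x is then acute. The splitting argument below is in the spirit of Kneser's proof of unique decomposition of lattices [Kn].

**Lemma 13.** Let a ≠ b be facet vectors with a·b > 0. Then b is an integer combination of a and of chords x of a with κ_a(x) ≤ κ_a(b).

*Proof.* Call x ∈ L∖ℤa *reduced* if γ·x < |γ|² for all nonzero γ ∈ L∩a^⊥. This property is preserved by x ↦ x±a and by x ↦ a−x. The vector b is reduced by (V1).

We prove the conclusion with any reduced x in place of b, by induction on κ_a(x) = |x−a/2|²−|a|²/4. This function takes finitely many values on L below any bound.

Adding a multiple of a, we arrange 0 ≤ a·x < |a|² without increasing κ_a(x). Then a·x ≠ 0, since otherwise γ = x would violate reducedness.

If x is a chord, we are done. Otherwise, after replacing x by a−x if necessary, x is not a facet vector. By (V1), x = y+z with y, z ∈ L∖{0} and y·z ≥ 0. Choose this splitting with y·z maximal.

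Neither y nor z lies in ℤa, because ja·(x−ja) < 0 for every integer j ≠ 0. We claim that y is reduced. Suppose γ·y ≥ |γ|² for some nonzero γ ∈ L∩a^⊥. Then γ·z < 0, since x is reduced. Hence

$$(y-\gamma)\cdot(z+\gamma)=y\cdot z+(\gamma\cdot y-|\gamma|^2)-\gamma\cdot z>y\cdot z,$$

contradicting maximality. Likewise z is reduced.

Finally, κ_a(y)+κ_a(z) = κ_a(x)−2y·z ≤ κ_a(x), and both terms are positive by (V1). So induction applies to y and z. ∎

**Lemma 14.** If L is not an orthogonal sum, then for each facet vector a, the facet vectors not orthogonal to a span ℝ^d.

*Proof.* Let R be their span, and let b be a facet vector not orthogonal to R. Then b·r > 0 for some facet vector r with r·a ≠ 0. If x is a chord of r, one of the facet vectors x and r−x is not orthogonal to a, so x ∈ R. By Lemma 13, b ∈ R.

Thus every facet vector lies in R or in R^⊥. Facet vectors generate L, so R^⊥ = 0. ∎

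### The induction

**Proposition 15.** Suppose all terminal faces have dimension at most 2. Then W_a ⊥ b for all facet vectors a, b with a·b ≠ 0.

*Proof.* We use induction on Π(a,b) = |a|²+|b|²−|a·b| over the finitely many such pairs. We may assume a·b > 0 and b ≠ a. Then Π(a,b) = |a|²+κ_a(b). By Lemma 13 and W_a ⊥ a, we may assume that b is a chord of a.

**Step 1: lattice points in the circumscribed ball.** Put x_0 = 0, x_1 = a and x_2 = b. For {i,j,k} = {0,1,2} define

c_k(y) = (y−x_i)·(y−x_j), s_k = c_k(x_k).

By (V1), c_k is positive on L∖{x_i,x_j}. The function

$$\Phi(y)=\frac{c_0(y)}{s_0}+\frac{c_1(y)}{s_1}+\frac{c_2(y)}{s_2}-1$$

vanishes at x_0, x_1 and x_2. It is a positive multiple of |y−o|²−|o|², where o is a convex combination, with positive weights, of the three midpoints of the sides. In particular, the barycentric coordinates θ_0, θ_1, θ_2 of o lie in (0,1/2).

Let y ∈ L∖{x_0,x_1,x_2} satisfy Φ(y) ≤ 0. We claim that

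$$c_k(y)<s_k\ \text{ for all }k,\qquad (y-x_i)\cdot(x_j-x_i)\ne0\ \text{ for all }i\ne j.\tag{6}$$

The first part holds because all three c_k(y) are positive. For the second, suppose γ = y−x_i is orthogonal to x_j−x_i. From |y−o| ≤ |x_i−o| we get

$$|\gamma|^2\le2\gamma\cdot(o-x_i)=2\theta_k\,\gamma\cdot(x_k-x_i).$$

So γ·(x_k−x_i) > |γ|². This contradicts (V1) for the facet vector x_k−x_i.

**Step 2: a ridge.** The point a/2 lies in F_a°. The point o lies in the hyperplane of F_a, but not in F_a°, since 2o·b = |b|². So the segment from a/2 to o meets a ridge F_a∩F_r.

The inequality 2y·r ≤ |r|² is strict at a/2 and is an equality somewhere on this segment. Hence 2o·r ≥ |r|², that is, Φ(r) ≤ 0.

If r = b, Lemma 12 gives W_a ⊥ b. Otherwise (6) holds for y = r. In particular a·r ≠ 0, so Lemma 12 applies to this ridge.

**Step 3: two smaller pairs.** By (6) and (V2), both (r,b) and (r−a,b−a) are non-orthogonal pairs of facet vectors. Moreover,

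$$\Pi(r,b)\le|b|^2+c_1(r)<|b|^2+s_1=\Pi(a,b),$$

$$\Pi(r-a,b-a)\le|b-a|^2+c_0(r)<|b-a|^2+s_0=\Pi(a,b).$$

By induction, W_r ⊥ b and W_{a−r} ⊥ b−a. Lemma 12 gives W_{a−r} ⊥ a, so W_{a−r} ⊥ b. Since W_a ⊂ W_r+W_{a−r}, we conclude that W_a ⊥ b. ∎

*Proof of Theorem 4 in case (c).* Since d ≤ 7, Lemma 10 shows that terminal faces have dimension at most 2. Proposition 15 and Lemma 14 give W_a = 0 for every a. ∎

The rank was used only to bound the dimension of terminal faces. So Theorems 1, 2 and 4 also hold with Voronoi cells of indecomposable lattices of any rank, provided they have no terminal face of dimension 3 or more.

## 5. Proof of Theorem 3

Layered sets are exact by definition. Column shifts are exact because a box meets a shifted column exactly when it meets the original column, and then in one point.

Now let Λ be exact. It has the following property, which for cube tilings is Keller's theorem [Ke].

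**(K)** For distinct λ, λ' ∈ Λ there is an i with λ_i−λ'_i ∈ M_i∖{0}.

Indeed, otherwise λ and λ' would lie in a common box.

The *type* of λ is the tuple of cosets λ_i+M_i. By (K), any two types that occur agree in some coordinate. If all types agree in one fixed coordinate, then Λ is layered. For k ≤ 2 this always happens. So let k = 3 and suppose no coordinate is constant.

Some two types agree in exactly one coordinate. Otherwise any two distinct types would differ in exactly one place, necessarily always the same place, and the other coordinates would be constant. Take such a pair, and a third type that differs from them in their common coordinate. It must agree with each of them elsewhere. After a translation, these three types are

(α,0,0), (0,β,0), (0,0,γ), with α, β, γ nonzero.

A type that agrees somewhere with each of these either has at most one nonzero coordinate or equals (α,β,γ).

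Suppose λ has type (α,β,γ). Choose points ν¹, ν², ν³ of the three displayed types, and let u_i be the i-th coordinate of ν^i. By (K), no point of type (α,β,γ) has i-th coordinate u_i. Take a box containing λ, and form eight boxes by keeping each λ_i or replacing it with u_i. Each box contains one point of Λ, so the alternating sum of the counts gives

$$0=\sum_{\mu\in\Lambda}\ \prod_{i=1}^3\big(1_{\{\mu_i=\lambda_i\}}-1_{\{\mu_i=u_i\}}\big).$$

Only μ = λ contributes, and it contributes 1. This contradiction shows that every type has at most one nonzero coordinate.

Next let λ ∈ Λ have λ_1 ∉ M_1, and let v ∈ M_1∖{0}. In a box containing λ, replace λ_1 with λ_1+v. The point μ of Λ in the new box has μ_1 = λ_1+v, since otherwise it would be a second point of the old box. Its other coordinates therefore lie in M_2 and M_3, so they equal λ_2 and λ_3. Thus Λ contains the whole column through λ. The same holds in the other two directions.

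Finally, choose transversals D_i containing 0. Send λ to the unique v ∈ M_1×M_2×M_3 with λ−v ∈ D_1×D_2×D_3. By exactness this map is a bijection onto the lattice. It fixes the lattice points of Λ and slides each of the above columns along its own factor. So Λ is a column shift. ∎
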